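# A short proof of Zuber's conjecture on fully packed loops with nested arches

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of fully packed loop configurations whose link pattern consists of two fixed matchings separated by $m$ nested arches is a polynomial in $m$, with an explicit degree and leading coefficient. We obtain all three assertions, for every $m\ge 0$, from one binomial expansion in the $O(1)$ loop model.

## 1. The theorem

A *matching* of size $n$ is a noncrossing perfect matching of $1,\dots,2n$. We also write it as a balanced word in parentheses. Juxtaposition denotes concatenation, $(\alpha)_m$ is $\alpha$ surrounded by $m$ nested arches, and $()_n$ is the *rainbow* of $n$ nested arches. If $o_1<\dots<o_n$ are the *openers* (left endpoints) of $\alpha$, its Young diagram is
$$\lambda(\alpha)=(o_n-n,\ \dots,\ o_1-1).$$
Write $|\alpha|$ for the number of boxes of $\lambda(\alpha)$. It vanishes only for the rainbow. Let $f_\lambda$ be the number of standard Young tableaux of shape $\lambda$.

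A *fully packed loop configuration* (FPL) of size $N$ is a subgraph of the $N\times N$ grid with its $4N$ external edges, in which every grid vertex has degree 2 and a fixed alternating half of the external edges is occupied. Number these edges cyclically by $1,\dots,2N$. The paths of the FPL pair them into a matching, its *link pattern*. Let $A_\pi$ count the FPLs with link pattern $\pi$, with $A_\emptyset=1$.

**Theorem.** *Let $\alpha,\beta$ be matchings. There is a polynomial $P$ of degree $|\alpha|+|\beta|$, with leading coefficient*
$$\frac{f_{\lambda(\alpha)}\,f_{\lambda(\beta)}}{|\alpha|!\;|\beta|!},$$
*such that $A_{(\alpha)_m\beta}=P(m)$ for every integer $m\ge0$.*

### Previous results

The statement is Conjecture 7 of Zuber [8]. Caselli, Krattenthaler, Lass and Nadeau [3] proved it for empty $\beta$, and for general $\beta$ when $m$ is large, by a detailed analysis of forced edges and rhombus tilings. Fonseca and Zinn-Justin [5] treated empty $\beta$ in the loop model, using contour integrals. Aigner [1] proved polynomiality for all $m$ and took the exact degree and the leading coefficient from [3]. The only complete proof I know of is this combination of [1] and [3].

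### What is new

The contribution is the proof. It starts from the same two background theorems as [1], stated in Section 2, and dispenses with the three long parts of the existing argument.

- The combinatorial analysis of [3] is not used. The degree and leading coefficient come from the formula that gives polynomiality.
- The new basis of wheel polynomials and its case analysis [1, §3.3] are replaced by a count of how far an operator can lower degrees.
- The multi-parameter polynomiality lemma of [1, §4] is replaced by the binomial theorem.

Several ideas are borrowed. The triangular recursion in Lemma 1 goes back to Di Francesco and Zinn-Justin [4]. Running it in two blocks from a rotated rainbow, with the other variables specialised, is Aigner's plan. Lemma 2 is a form of Schubert's classical formula for the degrees of Grassmannian Schubert varieties, and its final determinant also appears in [5]. Both lemmas are proved in full here.

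## 2. Background

The Temperley–Lieb map $e_i$ fixes a matching that contains the arch $\{i,i+1\}$. In any other matching it replaces the arches $\{i,j\},\{i+1,k\}$ by $\{i,i+1\},\{j,k\}$. The rotation $\rho$ adds 1 to all labels modulo $2N$. The operator $s_i$ exchanges the $i$-th and $(i+1)$-st variables of a function. Put $q=\exp(2\pi\sqrt{-1}/3)$, so that $1+q+q^{-1}=0$.

**Theorem A** (Di Francesco and Zinn-Justin [4]; see also [7, §3.1]). *The ground state of the inhomogeneous $O(1)$ loop model on $2N$ points can be normalised so that its components $\Psi_\pi$, indexed by the matchings of size $N$, are polynomials in $z_1,\dots,z_{2N}$ satisfying, for $1\le i<2N$,*
$$(qz_i-q^{-1}z_{i+1})\,s_i\Psi_\pi=(qz_{i+1}-q^{-1}z_i)\,\Psi_\pi+(z_{i+1}-z_i)\sum_{\tau:\ e_i\tau=\pi}\Psi_\tau, \tag{1}$$
$$\Psi_\pi(z_1,\dots,z_{2N})=\Psi_{\rho\pi}(z_{2N},z_1,\dots,z_{2N-1}), \tag{2}$$
$$\Psi_{()_N}=\prod_{1\le j<k\le N}\frac{qz_j-q^{-1}z_k}{q-q^{-1}}\cdot\frac{qz_{N+j}-q^{-1}z_{N+k}}{q-q^{-1}}. \tag{3}$$

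**Theorem B** (the Razumov–Stroganov correspondence, proved by Cantini and Sportiello [2]). *With this normalisation, $\Psi_\pi(1,\dots,1)=A_\pi$.*

Substitute $z_j=1+(q-q^{-1})u_j$, and from now on regard $\Psi_\pi$ as a polynomial in the $u_j$. Then $A_\pi$ is its constant term $\Psi_\pi(0)$. Put
$$[v,w]=1+qv-q^{-1}w,\qquad R(v_1,\dots,v_n)=\prod_{j<k}[v_j,v_k],$$
$$\partial_iF=\frac{F-s_iF}{u_i-u_{i+1}},\qquad D_i=[u_i,u_{i+1}]\,\partial_i .$$
Equation (3) becomes
$$\Psi_{()_N}=R(u_1,\dots,u_N)\,R(u_{N+1},\dots,u_{2N}). \tag{4}$$
If $\pi$ contains the arch $\{i,i+1\}$, separate the term $\tau=\pi$ in (1) and use $1+q+q^{-1}=0$. This gives
$$D_i\Psi_\pi=\sum_{\tau\ne\pi:\ e_i\tau=\pi}\Psi_\tau. \tag{5}$$

The divided difference $\partial_i$ also acts on formal power series. It is homogeneous of degree $-1$, and it commutes with multiplication by any series symmetric in $u_i,u_{i+1}$.

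Say that a linear operator has *depth at most $k$* if it sends every monomial of degree $r$ to a combination of monomials of degree at least $r-k$. Such bounds add under composition. The operator $\partial_i$ has depth at most 1, and $D_i-\partial_i$ has depth at most 0.

## 3. Two lemmas

In this section $\alpha$ has size $a$, and $\partial_i$ and $D_i$ act on variables called $x_1,\dots,x_{2a}$.

If $\alpha$ is not the rainbow, let $i,i+1$ be the first two adjacent positions that read ")(". Exchanging these two letters gives a matching $\alpha^-$:
$$\alpha=\cdots(X)(Y)\cdots,\qquad \alpha^-=\cdots(X\,()\,Y)\cdots, \tag{6}$$
where $X,Y$ are possibly empty matchings. The opener $i+1$ has moved to $i$, so $|\alpha^-|=|\alpha|-1$. Define recursively
$$\partial_{()_a}=\mathrm{id},\qquad \partial_\alpha=\partial_i\,\partial_{\alpha^-}.$$
This operator is homogeneous of degree $-|\alpha|$.

**Lemma 1.** *There is a linear operator $L_\alpha$ on $\mathbb C[x_1,\dots,x_{2a}]$, depending only on $\alpha$, such that $L_\alpha-\partial_\alpha$ has depth at most $|\alpha|-1$ and*
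$$\Psi_{U\alpha V}=L_\alpha\,\Psi_{U()_aV}$$
*for all words $U,V$ for which $U\alpha V$ is a matching. Here $x_1,\dots,x_{2a}$ are the variables at the positions occupied by $\alpha$, and the other variables are treated as constants.*

*Proof.* We use induction on $|\alpha|$, starting with $L_{()_a}=\mathrm{id}$. For any other $\alpha$, let $\sigma=\alpha^-$ and $i$ be as above. Number the positions so that the block between $U$ and $V$ occupies $1,\dots,2a$. Let $C$ be the arch of $\sigma$ displayed around $X\,()\,Y$ in (6).

Suppose that $e_i\pi=U\sigma V$ and $\pi\neq U\sigma V$. Then $\pi$ joins $i$ and $i+1$ to the two ends of some other arch $C'$ of $U\sigma V$, and agrees with $U\sigma V$ elsewhere.

- If $C'=C$, then $\pi=U\alpha V$.
- If $C'\ne C$, then $C$ is an arch of $\pi$. As $\pi$ is noncrossing, $C'$ is an arch of $X$ or of $Y$. Hence $\pi=U\tau V$ with $e_i\tau=\sigma$. On the four points involved, $\sigma$ reads $()()$ and $\tau$ reads $(())$, so $|\tau|<|\sigma|$.

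Conversely, $e_i\tau=\sigma$ implies $e_i(U\tau V)=U\sigma V$. Let $T$ be the set of matchings $\tau\notin\{\sigma,\alpha\}$ of size $a$ with $e_i\tau=\sigma$. It does not depend on $U$ or $V$, and (5) reads
$$\Psi_{U\alpha V}=D_i\Psi_{U\sigma V}-\sum_{\tau\in T}\Psi_{U\tau V}.$$
So we may take $L_\alpha=D_iL_\sigma-\sum_{\tau\in T}L_\tau$. Then
$$L_\alpha-\partial_\alpha=(D_i-\partial_i)L_\sigma+\partial_i(L_\sigma-\partial_\sigma)-\sum_{\tau\in T}L_\tau ,$$
and by induction each term has depth at most $|\sigma|=|\alpha|-1$. ∎

**Lemma 2.** *The constant term of $\partial_\alpha\exp(x_1+\dots+x_a)$ is $f_{\lambda(\alpha)}/|\alpha|!$.*

*Proof.* Newton's divided differences of a power series $g(t)$ are
$$g[n]:=\partial_{n-1}\cdots\partial_1\,g(x_1)=\sum_{j=1}^n\frac{g(x_j)}{\prod_{k\le n,\ k\ne j}(x_j-x_k)}. \tag{7}$$
The series $g[n]$ is symmetric in $x_1,\dots,x_n$, and its constant term is the coefficient of $t^{n-1}$ in $g$. (It suffices to check these classical facts on $g=1/(1-wt)$. There $g[n]=w^{n-1}/\prod_{j\le n}(1-wx_j)$ by induction, and (7) is the partial fraction expansion.)

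Put $g_c(t)=t^{c-1}\exp(t)$. With $o_1<\dots<o_a$ the openers of $\alpha$, we claim that
$$\partial_\alpha\exp(x_1+\dots+x_a)=\det\big(g_c[o_r]\big)_{r,c=1}^a. \tag{8}$$

For the rainbow, $o_r=r$. By (7), the matrix is then a triangular matrix with diagonal entries $1/\prod_{k<r}(x_r-x_k)$ times the matrix $\big(x_j^{c-1}\exp(x_j)\big)_{j,c}$. So (8) follows from Vandermonde's determinant.

Now assume (8) for $\alpha^-$, in which $i$ is an opener and $i+1$ is not. Every row of its matrix except the row $(g_c[i])_c$ is symmetric in $x_i,x_{i+1}$. Hence $\partial_i$ acts on that row alone, and turns it into $(g_c[i+1])_c$. This proves (8) for $\alpha$.

The constant term of (8) is $\det\big(1/(o_r-c)!\big)$, where $1/n!=0$ for $n<0$. Reversing the rows and the columns gives $\det\big(1/(\lambda_r-r+c)!\big)$ with $\lambda=\lambda(\alpha)$. This is the classical determinant for $f_\lambda/|\lambda|!$ [6, Corollary 7.16.3]. ∎

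## 4. Proof of the theorem

Let $\alpha,\beta$ have sizes $a,b$, and put $N=a+b+m$ and $d=|\alpha|+|\beta|$. In $(\alpha)_m\beta$, write $x_1,\dots,x_{2a}$ for the variables at the positions of $\alpha$, and $y_1,\dots,y_{2b}$ for those at the positions of $\beta$. Operators indexed by $\alpha$ act on $x$, and those indexed by $\beta$ act on $y$. Applying Lemma 1 to each block gives
$$\Psi_{(\alpha)_m\beta}=L\,\Psi_{()_{a+m}()_b},\qquad L=L_\alpha L_\beta .$$
The operator $L$ does not depend on $m$. It has depth at most $d$, and $L-\partial_\alpha\partial_\beta$ has depth at most $d-1$.

Since $L$ does not involve the other $2m$ variables, we may set them to zero before applying it. We have $\rho^b\big(()_{a+m}()_b\big)=()_N$. So by (2) and (4), this specialisation turns $\Psi_{()_{a+m}()_b}$ into
$$R(y_{b+1},\dots,y_{2b},\underbrace{0,\dots,0}_{m},x_1,\dots,x_a)\;R(x_{a+1},\dots,x_{2a},\underbrace{0,\dots,0}_{m},y_1,\dots,y_b).$$
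As $[0,0]=1$, this product equals $KG^m$, where $K$ is its value for $m=0$ and
$$G=\prod_{j=1}^a[0,x_j]\,[x_{a+j},0]\ \prod_{j=1}^b[0,y_j]\,[y_{b+j},0].$$
The polynomials $K$ and $G$ do not depend on $m$, and both have constant term 1. By Theorem B, $A_{(\alpha)_m\beta}$ is the constant term of $L(KG^m)$.

**Polynomiality.** Expand $G^m=\sum_{k\ge0}\binom mk(G-1)^k$. All monomials of $K(G-1)^k$ have degree at least $k$. Since $L$ has depth at most $d$, the terms with $k>d$ contribute nothing to the constant term. Hence, for every $m\ge0$,
$$\boxed{\,A_{(\alpha)_m\beta}=\sum_{k=0}^{d}c_k\binom mk,\qquad c_k=\Big(L\big(K(G-1)^k\big)\Big)(0).\,} \tag{9}$$
The $c_k$ do not depend on $m$, so this is a polynomial in $m$ of degree at most $d$.

**The leading coefficient.** Since $-q^{-1}=1+q$, the linear part of $G$ is
$$\ell=(x_1+\dots+x_a)+(y_1+\dots+y_b)+qS,$$
where $S$ is the sum of all the $x_j$ and $y_j$. Now $K(G-1)^d$ equals $\ell^d$ plus terms of higher degree, and $L-\partial_\alpha\partial_\beta$ has depth at most $d-1$. Therefore $c_d=\partial_\alpha\partial_\beta\,\ell^d$. Because $\partial_\alpha\partial_\beta$ is homogeneous of degree $-d$, the coefficient of $m^d$ in (9) is
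$$\frac{c_d}{d!}=\big(\partial_\alpha\partial_\beta\exp\ell\big)(0).$$
The factor $\exp(qS)$ is symmetric, so it commutes with $\partial_\alpha\partial_\beta$, and its constant term is 1. By Lemma 2,
$$\frac{c_d}{d!}=\big(\partial_\alpha\exp(x_1+\dots+x_a)\big)(0)\cdot\big(\partial_\beta\exp(y_1+\dots+y_b)\big)(0)=\frac{f_{\lambda(\alpha)}}{|\alpha|!}\cdot\frac{f_{\lambda(\beta)}}{|\beta|!}.$$
This is nonzero, so the degree is exactly $d$. ∎

**Example.** For $\alpha=\beta=()()$, both $L_\alpha$ and $L_\beta$ are $D_2$. Then $(LF)(0)$ is the coefficient of $vw$ in $F$ at $x=(0,v,-v,0)$, $y=(0,w,-w,0)$. Modulo $v^2$ and $w^2$ we find $G=(1+v)(1+w)$ and $K=(1+v+w-vw)\,G^2$. So
$$A_{(()())_m()()}=(m+2)^2+2(m+2)-1=m^2+6m+7 .$$
At $m=0$ this is the known value $A_{()()()()}=7$.

## References

1. F. Aigner, *Fully packed loop configurations: polynomiality and nested arches*, Electron. J. Combin. 25(1) (2018), P1.27; arXiv:1702.07604.
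2. L. Cantini and A. Sportiello, *Proof of the Razumov–Stroganov conjecture*, J. Combin. Theory Ser. A 118 (2011), 1549–1574; arXiv:1003.3376.
3. F. Caselli, C. Krattenthaler, B. Lass and P. Nadeau, *On the number of fully packed loop configurations with a fixed associated matching*, Electron. J. Combin. 11(2) (2005), R16; arXiv:math/0502392.
4. P. Di Francesco and P. Zinn-Justin, *Around the Razumov–Stroganov conjecture: proof of a multi-parameter sum rule*, Electron. J. Combin. 12 (2005), R6; arXiv:math-ph/0410061.
5. T. Fonseca and P. Zinn-Justin, *On some ground state components of the O(1) loop model*, J. Stat. Mech. (2009), P03025; arXiv:0901.1679.
6. R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
7. P. Zinn-Justin and P. Di Francesco, *Quantum Knizhnik–Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices*, Theoret. Math. Phys. 154 (2008), 331–348; arXiv:math-ph/0703015.
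8. J.-B. Zuber, *On the counting of fully packed loop configurations: some new conjectures*, Electron. J. Combin. 11(1) (2004), R13.
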